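\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Central limit theorem for the SYK model]{Spectrum of the SYK model:\\ a short proof of the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the central limit theorem of Feng, Tian and Wei for linear statistics of the eigenvalues of the SYK model with $n$ fermions. A normalized polynomial statistic is shown to be a deterministic multiple of a sum of independent random variables, up to an error $O(n^{-1/4})$ in $L^2$. One argument covers every order of interaction.
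\end{abstract}
\maketitle

\section{Introduction}
Let $n$ be even and $1\le q=q_n\le n-1$. Write $I_n$ for the family of $q$-element subsets of $[n]=\{1,\dots,n\}$, and $N=|I_n|=\binom nq\ge n$. The SYK model \cite{K,SY} is the random matrix
\[
H=\frac1{\sqrt N}\sum_{R\in I_n}J_R\Gamma_R,\qquad
\Gamma_{\{i_1<\dots<i_q\}}=i^{\lfloor q/2\rfloor}\psi_{i_1}\cdots\psi_{i_q}.
\]
Here $\psi_1,\dots,\psi_n$ are Hermitian matrices of size $L_n=2^{n/2}$ with $\psi_i\psi_j+\psi_j\psi_i=2\delta_{ij}$. The couplings $J_R$ are real and i.i.d., with
\[
\e J_R=0,\qquad \e J_R^2=1,\qquad \e J_R^4=\gamma .
\]
Their law may depend on $n$, provided that $\gamma$ is fixed and $\sup_n\e|J_R|^k<\infty$ for each $k$.

Let $\rho_n=L_n^{-1}\sum_j\delta_{\lambda_j}$ be the empirical measure of the eigenvalues of $H$. Its limit is given by the law of large numbers of Feng, Tian and Wei \cite[Theorems 1 and 2 and the discussion following them]{FTW1}. Suppose that
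\begin{equation}\label{regime}
q_n\text{ has fixed parity}\quad\text{and}\quad \min(q_n,n-q_n)^2/n\to a\in[0,\infty].
\end{equation}
Then almost surely $\rho_n$ converges weakly to a probability measure $\rho_\infty$ that depends only on $a$ and the parity. This measure is the standard Gaussian if $q_n$ is even and $a=0$, and it has compact support in all other cases.

We study the linear statistic $\cL_n(f)=\langle f,\rho_n\rangle$ and its fluctuation
\[
Z_n(f)=\sqrt N\,\bigl(\cL_n(f)-\e\cL_n(f)\bigr).
\]
For the classical ensembles, central limit theorems for such statistics go back to Jonsson \cite{J}, Sinai--Soshnikov \cite{SS} and Johansson \cite{Jo}. For the SYK model the theorem is due to Feng, Tian and Wei \cite{FTW2}. Pluma--Speicher \cite{PS} treated several independent Gaussian models and higher cumulants, relying on the main counting lemma of \cite{FTW2}. In physics, the leading fluctuation is understood as a random dilation of the spectrum governed by $\sum_RJ_R^2$; see Jia--Verbaarschot \cite{JV} and Berkooz--Brukner--Narovlansky--Raz \cite{BBNR}. Kamijima--Nakajima--Noda--Sasaya \cite{KNNS} recently proved that the same sum governs the free energy at high temperature, for Gaussian couplings and fixed even $q\ge4$. Accordingly, put
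\[
W_n=\frac1{\sqrt N}\sum_{R\in I_n}(J_R^2-1).
\]

In \S\ref{clt} we prove the following result. Its second assertion is the main theorem of \cite{FTW2}.

\begin{thm}\label{main}
Let $f$ be a real polynomial. For all even $n$ and all $1\le q\le n-1$,
\begin{equation}\label{rate}
\bigl\|Z_n(f)-\e\cL_n(xf'/2)\,W_n\bigr\|_{2}\le c_f\,n^{-1/4},
\end{equation}
where $\|X\|_2=(\e|X|^2)^{1/2}$ and $c_f$ depends only on $f$ and the moment bounds. If \eqref{regime} holds, then
\begin{equation}\label{limit}
Z_n(f)\Rightarrow\langle xf'/2,\rho_\infty\rangle\,G
\quad\text{and}\quad
N\var[\cL_n(f)]\to\langle xf'/2,\rho_\infty\rangle^2(\gamma-1),
\end{equation}
where $G$ is a centered Gaussian variable of variance $\gamma-1$.
\end{thm}

The proof in \cite{FTW2} also reduces the theorem to the central limit theorem for $W_n$. It does so by computing the limiting covariance of $\Tr H^k$ and $\Tr H^{k'}$. That computation uses crossing numbers, a Poisson approximation, a separate input when $a=\infty$, and a counting lemma proved in several cases and subcases. We compute no limiting covariance. The terms of $\Tr H^k$ in which every coupling appears twice are expanded in the variables $J_R^2-1$, and symmetry gives the linear part exactly. All other terms are controlled by one estimate on triples of sets, proved for all $q$ at once. No result of \cite{FTW2} is used. The law of large numbers, which defines $\rho_\infty$, enters only in passing from \eqref{rate} to \eqref{limit}.

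The expansion is Hoeffding's decomposition \cite{H}. Permutation symmetry is used for a similar purpose in \cite[\S3]{PS}, and in \cite[Proposition 2.1]{KNNS} to find the second Wiener chaos of the partition function. The origin of the estimate on triples is described in Remark \ref{credit}.

For Gaussian couplings, \cite[Theorem 2]{FTW2} extends \eqref{limit} to Lipschitz functions with a bounded, uniformly continuous derivative. In \S\ref{gauss} we recover this for a larger class.

\begin{thm}\label{maingauss}
Suppose that the $J_R$ are standard Gaussian and that \eqref{regime} holds. Then \eqref{limit} holds, with $\gamma=3$, for every real $f\in C^1(\R)$ whose derivative grows at most polynomially.
\end{thm}

The proof is the standard extension from polynomials by the Poincar\'e inequality, as in Anderson--Zeitouni \cite{AZ}. It replaces the Fej\'er kernel approximation of \cite{FTW2}, and it needs no control of the constants as the degree grows.

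\section{Preliminary}
\subsection{Notations and basic properties}
We write $\tr=L_n^{-1}\Tr$. The letter $c$ stands for an absolute constant, and $c_k$ for a constant depending only on $k$ and the moment bounds. Both may change between occurrences.

By the anticommutation relations, each $\Gamma_R$ is Hermitian and
\begin{equation}\label{comm}
\Gamma_R^2=1,\qquad \Gamma_R\Gamma_S=(-1)^{q+|R\cap S|}\,\Gamma_S\Gamma_R .
\end{equation}
We call $w=(R_1,\dots,R_k)\in I_n^k$ a \emph{word} with \emph{letters} $R_i$, and set
\[
J_w=J_{R_1}\cdots J_{R_k},\qquad t_w=\tr(\Gamma_{R_1}\cdots\Gamma_{R_k}).
\]
Thus
\begin{equation}\label{expand}
\cL_n(x^k)=\tr H^k=N^{-k/2}\sum_{w\in I_n^k}t_wJ_w .
\end{equation}
The product $\Gamma_{R_1}\cdots\Gamma_{R_k}$ is a scalar of modulus one times $\prod_{j\in A}\psi_j$, where $A=R_1\triangle\cdots\triangle R_k$. If $A\ne\emptyset$, it anticommutes with some $\psi_j$ and so has trace zero: take $j\in A$ if $|A|$ is even, and $j\notin A$ if $|A|$ is odd. Hence
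\begin{equation}\label{trace}
|t_w|\le1,\qquad\text{and}\qquad t_w=0\ \text{ unless }\ R_1\triangle\cdots\triangle R_k=\emptyset .
\end{equation}

The \emph{pattern} of a word is the partition of its positions according to equal letters. A pattern with $d$ blocks belongs to at most $N^d$ words. Therefore
\begin{equation}\label{count}
\text{at most $c_kN^d$ words of length $k$ have at most $d$ distinct letters.}
\end{equation}
A word is \emph{paired} if each of its letters occurs exactly twice. There are no paired words of odd length.

\subsection{Moments}
We have $|\e J_w|\le c_k$, and $\e J_w=0$ if some letter occurs only once. So only words with at most $k/2$ distinct letters contribute to the mean of \eqref{expand}, and \eqref{count} gives $|\e\cL_n(x^k)|\le c_k$. Under \eqref{regime}, the measures $\e\rho_n$ converge weakly to $\rho_\infty$ by bounded convergence. Since each of their moments is bounded, uniform integrability gives
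\begin{equation}\label{lln}
\e\cL_n(\varphi)\to\langle\varphi,\rho_\infty\rangle\quad\text{for every continuous $\varphi$ of polynomial growth.}
\end{equation}
In particular $\langle x^2,\rho_\infty\rangle=1$, because $\tr H^2=N^{-1}\sum_RJ_R^2$.

\section{Linear statistic and CLT}\label{clt}
\subsection{Expansion of the trace}
Let $\mathcal P$ be the set of paired words of length $k$, and put $\mu_k=N^{-k/2}\sum_{w\in\mathcal P}t_w$.

\begin{lem}\label{expansion}
For every $k\ge1$,
\[
\Bigl\|\tr H^k-\mu_k-\frac k2\,\mu_k\frac{W_n}{\sqrt N}\Bigr\|_2\le c_k\,n^{-1/4}N^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $\xi_R=J_R^2-1$. For $w\in\mathcal P$, with $R$ running over the $k/2$ distinct letters of $w$, write
\[
J_w=\prod_{R\in w}(1+\xi_R)=1+\sum_{R\in w}\xi_R+Y_w .
\]
Here $Y_w$ collects the products of two or more distinct $\xi_R$. Then \eqref{expand} becomes
\[
\tr H^k=\mu_k+\sum_{R\in I_n}a_R\xi_R+E_1+E_2,
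\]
where
\[
a_R=N^{-k/2}\sum_{\substack{w\in\mathcal P\\ w\ni R}}t_w,\qquad
E_1=N^{-k/2}\sum_{w\in\mathcal P}t_wY_w,\qquad
E_2=N^{-k/2}\sum_{w\notin\mathcal P}t_wJ_w .
\]

\emph{The linear term.} For a paired word, \eqref{comm} lets us bring equal letters together and cancel them. So $t_w$ is a sign determined by the pattern of $w$ and the sizes of the intersections of its letters. It is therefore unchanged when a permutation of $[n]$ is applied to all the letters. These permutations act transitively on $I_n$, so $a_R$ does not depend on $R$. Each paired word has $k/2$ distinct letters, so $\sum_Ra_R=k\mu_k/2$. Hence $a_R=k\mu_k/(2N)$ and
\[
\sum_Ra_R\xi_R=\frac k2\,\mu_k\frac{W_n}{\sqrt N}.
\]

\emph{The term $E_1$.} The $\xi_R$ are independent and centered, so $\e Y_wY_{w'}=0$ unless $w$ and $w'$ share at least two letters. In that case the concatenation $ww'$ has at most $k-2$ distinct letters, and $|\e Y_wY_{w'}|\le c_k$. By \eqref{count}, $\e|E_1|^2\le c_kN^{-2}$.

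\emph{The term $E_2$.} We have $\e|E_2|^2=N^{-k}\sum_{w,w'\notin\mathcal P}t_w\overline{t_{w'}}\,\e J_{ww'}$, and each summand is at most $c_k$ in modulus. We count the nonzero summands.

Suppose first that all multiplicities in $w$ and in $w'$ are even. Neither word is paired, so each has at most $k/2-1$ distinct letters. There are at most $c_kN^{k-2}$ such pairs.

Otherwise one of the words, say $w$, has letters of odd multiplicity. Call them $S_1,\dots,S_m$. By \eqref{trace}, $S_1\triangle\cdots\triangle S_m=\emptyset$. These sets are distinct and nonempty, so $m\ge3$. Fix the pattern of $ww'$, which determines the positions of $S_1,\dots,S_m$. It has $d\le k$ blocks, since no letter occurs only once in $ww'$. The letters other than $S_1,S_2,S_3$ can be chosen in at most $N^{d-3}$ ways, and they determine $S_1\triangle S_2\triangle S_3$. By Lemma \ref{triples} below, at most $cn^{-1/2}N^2$ choices remain for $(S_1,S_2,S_3)$. Summing over the patterns gives at most $c_kn^{-1/2}N^{k-1}$ pairs.

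Since $N\ge n$, both $\e|E_1|^2$ and $\e|E_2|^2$ are at most $c_kn^{-1/2}N^{-1}$.
\end{proof}

It remains to prove the estimate on triples.

\begin{lem}\label{triples}
For every $B\subseteq[n]$, at most $cn^{-1/2}N^2$ triples $(R_1,R_2,R_3)\in I_n^3$ satisfy $R_1\triangle R_2\triangle R_3=B$.
\end{lem}

\begin{proof}
Choose $R_1,R_2\in I_n$ independently and uniformly, and let $D=R_1\triangle R_2$. We must show that, with probability at most $cn^{-1/2}$, the set $D$ is one of the $N$ sets $B\triangle R$, $R\in I_n$.

The variable $X=|D|/2=|R_2\setminus R_1|$ is hypergeometric:
\[
\Prob(X=j)=\frac1N\binom qj\binom{n-q}j,\qquad
\nu:=\e X=\frac{q(n-q)}n\le\frac n4,\qquad
\var X=\frac{\nu^2}{n-1}.
\]
By Chebyshev's inequality, $\Prob(|X-\nu|>\nu/2)\le4/(n-1)$. It therefore suffices to prove that
\[
N\,\Prob(D=A)\le cn^{-1/2}\qquad\text{whenever }|A|=2j\text{ and }\nu/2\le j\le3\nu/2 .
\]

Put $h=n/2$, so that $1\le j\le3h/4$. We may assume $j\le\min(q,n-q)$, as otherwise the probability is zero. For $0\le i<j$,
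\[
0<(q-i)(n-q-i)=(h-i)^2-(h-q)^2\le(h-i)^2,
\]
and for $i=0$ we have the exact value $q(n-q)=(4\nu/n)h^2$. Multiplying over $i$ gives $\binom qj\binom{n-q}j\le\frac{4\nu}n\binom hj^2$. By symmetry, $D$ takes all values of size $2j$ with equal probability, so
\[
N\,\Prob(D=A)=\frac{\binom qj\binom{n-q}j}{\binom n{2j}}
\le\frac{4\nu}n\cdot\frac{\binom hj^2}{\binom{2h}{2j}}
=\frac{4\nu}n\cdot\frac{\binom{2j}j\binom{2h-2j}{h-j}}{\binom{2h}h}.
\]
Stirling's formula gives $\binom{2l}l\asymp4^l/\sqrt l$ for $l\ge1$. As $h-j\ge h/4$, the last quotient is at most $c/\sqrt j$. Finally, $j\ge\nu/2$ and $\nu\le n/4$ yield
\[
N\,\Prob(D=A)\le\frac{c\,\nu}{n\sqrt j}\le\frac{c\sqrt\nu}{n}\le cn^{-1/2}.\qedhere
\]
\end{proof}

\begin{rem}\label{credit}
Lemma 4 of \cite{FTW2} bounds the number of $m$-tuples of distinct sets with empty symmetric difference. The comparison with $q=n/2$ and the hypergeometric variance both appear in one subcase of its proof ($m=4$ and $n/10\le q\le n/2$). Two changes remove the other cases. Keeping the factor $4\nu/n$ covers every $q$, and allowing an arbitrary $B$ reduces every $m\ge3$ to triples. A bound with arbitrary $B$ was anticipated, without proof, in \cite[\S4]{PS}.
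\end{rem}

\subsection{Proof of Theorem \ref{main}}
We have $\e W_n=0$ and $\|W_n\|_2^2=\gamma-1$. Taking the mean in Lemma \ref{expansion} gives $|\e\tr H^k-\mu_k|\le c_kn^{-1/4}N^{-1/2}$. So we may replace $\mu_k$ by $\e\cL_n(x^k)$ in that lemma, and we obtain
\[
\Bigl\|Z_n(x^k)-\frac k2\,\e\cL_n(x^k)\,W_n\Bigr\|_2\le c_kn^{-1/4}.
\]
This is \eqref{rate} for $f=x^k$. Constants contribute nothing, and the general case follows by linearity.

Now assume \eqref{regime} and write $\sigma(f)=\langle xf'/2,\rho_\infty\rangle$. By \eqref{rate} and \eqref{lln},
\begin{equation}\label{L2}
\|Z_n(f)-\sigma(f)W_n\|_2\to0 .
\end{equation}
The variables $J_R^2-1$ are i.i.d.\ and centered, with variance $\gamma-1$ and bounded fourth moments. Lyapunov's central limit theorem gives $W_n\Rightarrow G$ (if $\gamma=1$, then $W_n=G=0$). Thus \eqref{L2} implies both $Z_n(f)\Rightarrow\sigma(f)G$ and $\|Z_n(f)\|_2^2\to\sigma(f)^2(\gamma-1)$, which is \eqref{limit}. \qed

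\begin{rem}
The order $n^{-1/4}$ in \eqref{rate} cannot be improved uniformly in $q$. Take $f=x^3$ and $n=2q$ with $4\mid q$. There are $N\binom q{q/2}^2$ words of length three with $t_w\ne0$. Each has three distinct letters with pairwise intersections of size $q/2$, so the three matrices commute. Hence $\e\cL_n(x^3)=0$ and $\|Z_n(x^3)\|_2^2=6\binom q{q/2}^2/\binom{2q}q\asymp n^{-1/2}$.
\end{rem}

\section{Improved CLT for the Gaussian SYK}\label{gauss}
\subsection{Estimate of variance}
In this section the couplings are standard Gaussian. We use the Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM}: if $J$ is a standard Gaussian vector in $\R^N$ and $F\in C^1(\R^N)$, then $\var F(J)\le\e|\nabla F(J)|^2$.

\begin{lem}\label{poincare}
If $g\in C^1(\R)$ is real and $g'$ has polynomial growth, then
\[
\|Z_n(g)\|_2^2\le\e\cL_n\bigl((g')^2\bigr).
\]
\end{lem}

\begin{proof}
The function $F=\tr g(H)$ of the couplings is $C^1$, with
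\[
\partial F/\partial J_R=N^{-1/2}\tr\bigl(g'(H)\Gamma_R\bigr).
\]
For polynomials this follows from the cyclicity of the trace. For general $g$, approximate $g$ by polynomials in $C^1$ on compact intervals. By \eqref{comm} and \eqref{trace}, the $\Gamma_R$ are orthonormal for the inner product $\tr(A^*B)$. Bessel's inequality gives $N|\nabla F|^2\le\tr\bigl(g'(H)^2\bigr)$, and the Poincar\'e inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{maingauss}}
It is enough to prove \eqref{L2} for $f$. Since $\rho_\infty$ is Gaussian or compactly supported, polynomials are dense in $L^2(\rho_\infty)$. Given $\varepsilon>0$, choose a real polynomial $p$ with $\langle(f'-p')^2,\rho_\infty\rangle\le\varepsilon^2$. Then
\[
\|Z_n(f)-\sigma(f)W_n\|_2\le\|Z_n(f-p)\|_2+\|Z_n(p)-\sigma(p)W_n\|_2+\sqrt2\,|\sigma(f-p)|.
\]
By Lemma \ref{poincare} and \eqref{lln}, the first term on the right has upper limit at most $\varepsilon$. The second tends to zero by \eqref{L2} for polynomials. The third is at most $\varepsilon$, by the Cauchy--Schwarz inequality and $\langle x^2,\rho_\infty\rangle=1$. Letting $\varepsilon\to0$ proves \eqref{L2} for $f$, and \eqref{limit} follows as before. \qed

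\end{document}
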